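\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\mad}{\operatorname{mad}}

\title{Graphs with maximum average degree at most $4$ are $(1,1,0)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $(1,1,0)$-colorable if its vertices can be split into an independent set and two sets that each induce a subgraph of maximum degree at most one. Huang, Li and Yu proved that planar graphs with no $5$-cycle and no adjacent triangles are $(1,1,0)$-colorable. We prove that the same holds for every graph with maximum average degree at most $4$, planar or not. This contains their theorem and Huang's later extension of it, and carries both over to the projective plane, the torus and the Klein bottle. We also construct a planar graph without $5$-cycles that is not $(1,1,0)$-colorable.
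\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and have no loops or parallel edges. By Gr\"otzsch's theorem~\cite{G59}, a planar graph is $3$-colorable once triangles are forbidden. Three well-known conjectures proposed that triangles may be allowed if other short cycles are restricted. Here two cycles are \emph{adjacent} when they share an edge.

\begin{conj}[Steinberg, see \cite{S93}]\label{c1}
A planar graph with no cycle of length $4$ or $5$ is $3$-colorable.
\end{conj}

\begin{conj}[Strong Bordeaux Conjecture, \cite{BR03}]\label{c2}
A planar graph with no $5$-cycle and no two adjacent triangles is $3$-colorable.
\end{conj}

\begin{conj}[Novosibirsk Conjecture, \cite{BGJR06}]\label{c3}
A planar graph in which no triangle is adjacent to another triangle or to a $5$-cycle is $3$-colorable.
\end{conj}

Each of these implies the one before it. Cohen-Addad, Hebdige, Kr\'al', Li and Salgado~\cite{CHKLS} disproved the first, and hence all three.

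The conjectures become true when small defects are permitted. A \emph{$(c_1,\ldots,c_k)$-coloring} assigns the colors $1,\ldots,k$ to the vertices so that each vertex of color $i$ has at most $c_i$ neighbors of color $i$. Hill and Yu~\cite{HY13} and Xu, Miao and Wang~\cite{XMW14} showed that the graphs of Conjecture~\ref{c1} are $(1,1,0)$-colorable. For the graphs of Conjecture~\ref{c2}, Xu~\cite{X09} obtained a $(1,1,1)$-coloring, and Huang, Li and Yu~\cite{HLY} obtained a $(1,1,0)$-coloring. Huang~\cite{H22} extended the last result to the graphs of Conjecture~\ref{c3}.

The \emph{maximum average degree} $\mad(G)$ is the largest value of $2|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$. Each of the three classes above has $\mad<4$ and contains graphs with $\mad$ arbitrarily close to $4$. The known sparsity conditions for $(1,1,0)$-colorability do not reach this far. Kopreski and Yu~\cite{KY17} proved that $\mad<11/3$ is sufficient. Nadara and Smulewicz~\cite{NS} showed that deleting a suitable independent set lowers $\mad$ by $1$ (see~\cite{GKKLP} for the general partition theorem). Together with the following sharp theorem, this shows that $\mad\le 19/5$ is sufficient.

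\begin{thm}[Borodin, Kostochka and Yancey, \cite{BKY}]\label{bky}
Every graph $G$ with $\mad(G)\le 14/5$ is $(1,1)$-colorable.
\end{thm}

For $\mad<4$, a theorem of Hendrey and Wood~\cite{HW19} gives a $(1,1,1)$-coloring, even from lists. Our main result shows that the planar $(1,1,0)$-coloring theorems above depend on sparsity alone.

\begin{thm}\label{main}
Every graph $G$ with $\mad(G)\le 4$ is $(1,1,0)$-colorable.
\end{thm}

For example, the theorem applies to every union of two forests. It also applies to every graph of maximum degree at most $4$, a case due to Lov\'asz~\cite{L66}. The planar case of the next corollary contains the $(1,1,0)$-coloring theorems of~\cite{HY13,XMW14,HLY,H22}.

\begin{cor}\label{surf}
Let $G$ be embeddable in the plane, the projective plane, the torus or the Klein bottle. If no triangle of $G$ is adjacent to another triangle or to a $5$-cycle, then $G$ is $(1,1,0)$-colorable.
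\end{cor}

Our second theorem limits how far these statements can be improved.

\begin{thm}\label{sharp}
The following graphs exist.
\begin{enumerate}[(1)]
\item For each $k\ge 0$, a planar graph with $\mad<4$ that is not $(k,0,0)$-colorable.
\item A graph with $\mad=9/2$ that is not $(1,1,0)$-colorable.
\item A planar graph without $5$-cycles that is not $(1,1,0)$-colorable.
\end{enumerate}
\end{thm}

By (1), the defects in Theorem~\ref{main} are optimal: all graphs with $\mad\le4$ are $(c_1,c_2,c_3)$-colorable if and only if at least two of the $c_i$ are positive. By (3), the hypothesis on adjacent triangles cannot be dropped from the theorem of Huang, Li and Yu. We do not determine the best possible constant in Theorem~\ref{main}; by (2), it lies between $4$ and $9/2$.

Theorem~\ref{main} comes from a stronger statement, in which the color $3$ is forbidden at some vertices. A \emph{marked graph} is a graph $G$ with a partition of $V(G)$ into two sets $A$ and $B$, either of which may be empty. A \emph{good coloring} is a $(1,1,0)$-coloring in which no vertex of $B$ has color $3$. Write $e(X)$ for the number of edges with both ends in $X$. The \emph{potential} of $X\subseteq V(G)$ is
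\[
\rho(X)=10|X\cap A|+7|X\cap B|-5e(X).
\]
A marked graph is \emph{sparse} if $\rho(X)\ge0$ for all $X\subseteq V(G)$.

\begin{thm}\label{marked}
Every sparse marked graph has a good coloring.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{marked}]
Take $A=V(G)$. Then $\rho(X)=5(2|X|-e(X))\ge0$ for every $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{surf} from Theorem~\ref{main}]
Suppose that $\mad(G)>4$, and let $H$ be a minimal subgraph with $|E(H)|>2|V(H)|$. Then $H$ is connected and has minimum degree at least $3$. Take a cellular embedding of $H$ in a surface of nonnegative Euler characteristic. No facial walk reverses along an edge, so every face of length at most $5$ is bounded by a cycle. Also, no triangle bounds two faces.

If a triangle $T$ shared an edge with a $4$-cycle, then their union would contain another triangle or a $5$-cycle adjacent to $T$. Hence an edge with a $3$-face on one side has a face of length at least $6$ on the other. The lengths $\ell,\ell'$ of the faces on the two sides of any edge therefore satisfy $1/\ell+1/\ell'\le 1/2$. Summing over the edges shows that there are at most $|E(H)|/2$ faces. Euler's formula now gives $|V(H)|\ge |E(H)|/2$, a contradiction.
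\end{proof}

The case $A=\emptyset$ of Theorem~\ref{marked} is Theorem~\ref{bky}, which is the only coloring theorem that we use without proof. We try to give one vertex the color $3$ while keeping the rest of the graph sparse, an idea related to the greedy argument of~\cite{NS}. If this fails at every vertex of $A$, then each of them behaves like a vertex of degree at most $4$, and we finish with a recoloring argument modeled on that of Lov\'asz~\cite{L66}. Replacing a set of small potential by a gadget is a standard step of the potential method~\cite{BK14,BKY,KY14}, and the flags used below come from~\cite{BKY}.

In a good coloring, a vertex of color $1$ or $2$ is \emph{saturated} if it has a neighbor of its own color, and \emph{free} otherwise. We write $d_A(v)$ and $d_B(v)$ for the numbers of neighbors of $v$ in $A$ and in $B$. Subgraphs inherit the marking unless we say otherwise.

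Section~2 establishes the properties of a minimal counterexample to Theorem~\ref{marked}, and Section~3 completes its proof. Section~4 contains the constructions for Theorem~\ref{sharp}.

\section{Reducible configurations}

Let $G$, with vertex set $V=A\cup B$, be a counterexample to Theorem~\ref{marked} with $|A|$ minimum and, subject to this, with $|V|$ minimum. By Theorem~\ref{bky}, $A\ne\emptyset$. Every proper induced subgraph of $G$ has a good coloring. So does every sparse marked graph in which fewer than $|A|$ vertices are allowed the color $3$.

A \emph{flag} at a vertex $h$ consists of $h$ and a path on three new vertices, all adjacent to $h$. Let $\Gamma$ consist of a flag at a vertex $h_1$ and a triangle $h_1h_2h_2'$, where $h_2$ and $h_2'$ are new. The color $3$ is forbidden at all vertices of a flag and of $\Gamma$.

\begin{prop}\label{gadget}
\begin{enumerate}[(1)]
\item In every good coloring of a flag at $h$, the vertex $h$ is saturated. Every nonempty subset of a flag has potential at least $3$.
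\item In every good coloring of $\Gamma$, the vertices $h_1$ and $h_2$ are saturated and have different colors. Every nonempty subset of $\Gamma$ has potential at least $2$.
\end{enumerate}
\end{prop}

\begin{proof}
If $h$ were free, the three-vertex path would be monochromatic. In $\Gamma$, the vertex $h_1$ is thus saturated within its flag, so $h_2$ and $h_2'$ both have the other color. Sets of $1,2,\ldots,6$ vertices of $\Gamma$ span at most $0,1,3,5,6,8$ edges, respectively. Their potentials are therefore at least $7,9,6,3,5,2$.
\end{proof}

We use one construction for all our extensions of partial colorings. Let $R$ be a proper subset of $V$ that meets $A$, and put $U=V\setminus R$. Let $S\subseteq R$, and let $\varphi$ be a good coloring of $G[R\setminus S]$. Each vertex of $S$ is declared either \emph{flagged} or \emph{tied} to a color $i\in\{1,2\}$. Build a marked graph $G'$, with parts $A',B'$ and potential $\rho'$, as follows.
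\begin{enumerate}[(C1)]
\item Take $G[U]$, the vertices of $S$, the edges of $G$ between $U$ and $S$, and a disjoint copy of $\Gamma$.
\item For $x\in U$ and $i\in\{1,2\}$, add the edge $xh_i$ if $x$ has a neighbor of color $i$ in $R\setminus S$.
\item Join each vertex tied to $i$ to $h_{3-i}$. Attach a new flag at each flagged vertex.
\item Let $A'$ consist of the vertices of $A\cap U$ with no neighbor of color $3$ in $R\setminus S$. All other vertices belong to $B'$.
\end{enumerate}
The graph $G'$ is simple, and $|A'|<|A|$. So if $G'$ is sparse, it has a good coloring $\varphi'$. After exchanging the colors $1$ and $2$ if necessary, we have $\varphi'(h_i)=i$ for $i=1,2$. Color $R\setminus S$ by $\varphi$ and $U\cup S$ by $\varphi'$. By Proposition~\ref{gadget}, the resulting \emph{combined coloring} of $G$ has two properties.
\begin{enumerate}[(P1)]
\item No edge between $U$ and $R\setminus S$ is monochromatic.
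\item A vertex tied to $i$ has color $i$. A flagged vertex has color $1$ or $2$, and no neighbor of that color in $U$.
\end{enumerate}
In particular, the combined coloring is good when $S=\emptyset$.

For $X'\subseteq V(G')$, put $X=X'\cap U$ and define the \emph{gain} $g(X')$ by
\begin{equation}\label{gain}
\rho'(X')=\rho(R\cup X)-\rho(R)+g(X').
\end{equation}

\begin{Lemma}\label{count}
We have $g(X')=g_\Gamma+\sum_{x\in X}g_x+\sum_{s\in S}g_s$, where all terms are nonnegative and the following hold.
\begin{enumerate}[(1)]
\item If $X'$ meets $\Gamma$, then $g_\Gamma\ge2$.
\item If $x$ has a neighbor of color $3$ in $R\setminus S$, then $g_x\ge2$; if moreover $x\in B$, then $g_x\ge5$.
\item If $X'$ misses $\Gamma$ and $x$ has a neighbor in $R\setminus S$, then $g_x\ge2$.
\item Suppose that $s$ has a neighbor in $X$. If $s$ is flagged, then $g_s\ge3$. If $s$ is tied, then $g_s\ge2$, and $g_s\ge5$ when $X'$ misses $\Gamma$.
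\end{enumerate}
Consequently, $\rho'(X')\ge0$ if no edge of $G$ joins $X$ to $R$, and $g(X')\ge2$ otherwise.
\end{Lemma}

\begin{proof}
Let $g_\Gamma=\rho'(X'\cap V(\Gamma))$. For $x\in X$, let $p_x$ count its neighbors in $R\setminus S$ in $G$, and let $q_x$ count its neighbors in $X'\cap V(\Gamma)$ in $G'$. Let $\varepsilon_x=1$ if $x\in A\cap B'$, and $\varepsilon_x=0$ otherwise. Put
\[
g_x=5(p_x-q_x)-3\varepsilon_x.
\]
For $s\in S$, let $g_s=g_s'+g_s''$, where the two terms are defined as follows.
\begin{itemize}
\item If $s\notin X'$, then $g_s'=5|N_G(s)\cap X|$. If $s\in X'$, then $g_s'=0$.
\item If $s$ is flagged, then $g_s''$ is the potential of the part of its flag that lies in $X'$.
\item If $s$ is tied to $i$, then $g_s''=0$ when $s\notin X'$. When $s\in X'$, we put $g_s''=2$ if $h_{3-i}\in X'$, and $g_s''=7$ if not.
\end{itemize}
Comparing the vertices and edges counted on the two sides of \eqref{gain} gives the stated sum.

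Each edge counted by $q_x$ comes from a different neighbor of $x$ of color $1$ or $2$ in $R\setminus S$. So $p_x\ge q_x$, and the inequality is strict if $x$ has a neighbor of color $3$ in $R\setminus S$. Only in that case can $\varepsilon_x=1$. This gives $g_x\ge0$, (2) and (3). The other bounds follow from the definitions and Proposition~\ref{gadget}.

If no edge joins $X$ to $R$, then $\rho(R\cup X)-\rho(R)=\rho(X)\ge0$, so $\rho'(X')\ge0$. Otherwise one of (1), (3) and (4) gives $g(X')\ge2$.
\end{proof}

\begin{Lemma}\label{gap}
Let $R$ be a proper subset of $V$ that meets $A$.
\begin{enumerate}[(1)]
\item We have $\rho(R)\ge3$.
\item Suppose that $\rho(R)\le5$, and that in the construction above $g(X')\ge\rho(R)$ whenever $U\subseteq X'$. Then $G'$ is sparse.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma~\ref{count}, in checking that $G'$ is sparse we need only consider sets $X'$ with $g(X')\ge2$.

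(1) Suppose that $\rho(R)\le2$. Apply the construction with $S=\emptyset$ to a good coloring of $G[R]$. By \eqref{gain}, $\rho'(X')\ge0-2+2=0$. So $G'$ is sparse, and the combined coloring is a good coloring of $G$, a contradiction.

(2) If $X\ne U$, then $\rho(R\cup X)\ge3$ by (1), and so $\rho'(X')\ge3-5+2=0$. If $X=U$, then $\rho'(X')\ge\rho(V)\ge0$.
\end{proof}

A vertex $v\in A$ is \emph{large} if $2d_A(v)+5d_B(v)\ge10$, and \emph{small} otherwise. Thus a small vertex has either $d_A(v)\le4$ and $d_B(v)=0$, or $d_A(v)\le2$ and $d_B(v)=1$.

\begin{Lemma}\label{large}
For each large vertex $v$ there is a partition $V=W_v\cup\{v\}\cup U_v$ with the following properties, where $R_v=W_v\cup\{v\}$ and $j(v)=|N(v)\cap W_v|$.
\begin{enumerate}[(1)]
\item We have $j(v)\in\{2,3\}$ and $N(v)\cap W_v\subseteq A$.
\item We have $\rho(R_v)\le9-2j(v)$.
\item The vertex $v$ has a neighbor in $U_v$.
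\end{enumerate}
\end{Lemma}

\begin{proof}
Delete $v$ and move its neighbors in $A$ to $B$. A good coloring of the resulting marked graph would extend to $G$ by giving $v$ the color $3$. So this marked graph is not sparse; let $W$ be a set of negative potential in it. Suppose that $v$ has $j$ neighbors in $W\cap A$ and $m$ neighbors in $W\cap B$. In $G$ we then have $\rho(W)\le3j-1$, and
\[
0\le\rho(W\cup\{v\})=\rho(W)+10-5j-5m\le9-2j-5m.
\]
Since $v$ is large, it has a neighbor outside $W$. Lemma~\ref{gap}(1) therefore applies to $W\cup\{v\}$ and gives $2j+5m\le6$.

If $j=0$, then $\rho(W)<0$. If $j=1$, then $W$ meets $A$ and $\rho(W)\le2$, contrary to Lemma~\ref{gap}(1). Hence $j\in\{2,3\}$ and $m=0$. Take $W_v=W$.
\end{proof}

Fix such a partition for every large vertex. For a small vertex $v$, put $W_v=V\setminus\{v\}$, $R_v=V$ and $U_v=\emptyset$. The sets $U_v$ for different $v$ may overlap.

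\begin{Lemma}\label{forbid}
Let $v$ be large, and let $\varphi$ be a good coloring of $G[R_v]$.
\begin{enumerate}[(1)]
\item We have $\varphi(v)\ne3$.
\item At most $3-j(v)$ of the vertices that are free under $\varphi$ have a neighbor in $U_v$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $j=j(v)$. We apply the construction with $R=R_v$, noting that $\rho(R)\le9-2j\le5$.

(1) Suppose that $\varphi(v)=3$, and take $S=\emptyset$. If $U_v\subseteq X'$, then Lemma~\ref{count}(2), applied to the neighbors of $v$ in $U_v$, gives
\[
g(X')\ge2(d_A(v)-j)+5d_B(v)\ge10-2j>\rho(R).
\]
By Lemma~\ref{gap}(2), $G'$ is sparse. The combined coloring is good, a contradiction.

(2) Suppose that $S$ is a set of $4-j$ free vertices, each with a neighbor in $U_v$. Tie each of them to its color, and use the restriction of $\varphi$ to $R\setminus S$. Let $U_v\subseteq X'$. By Lemma~\ref{count}, we have $g(X')\ge2+2|S|$ if $X'$ meets $\Gamma$, and $g(X')\ge5|S|\ge2+2|S|$ otherwise. As $2+2|S|=10-2j>\rho(R)$, the graph $G'$ is sparse.

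The combined coloring agrees with $\varphi$ on all of $R$, by (P2). A vertex of $S$ has no neighbor of its own color in $R$, and at most one in $U_v$. Together with (P1), this shows that the combined coloring is good, a contradiction.
\end{proof}

\begin{Lemma}\label{side}
Let $v$ be large. Every good coloring $\varphi$ of $G[W_v]$ extends to a map $\psi:V\to\{1,2,3\}$ such that $\psi(v)\in\{1,2\}$, the restriction of $\psi$ to $G[U_v]$ is good, and no edge between $U_v$ and $R_v$ is monochromatic.
\end{Lemma}

\begin{proof}
We first rule out the case that $j(v)=2$ and no edge joins $U_v$ to $W_v$. In this case, Lemma~\ref{forbid}(1) shows that one of the two neighbors of $v$ in $W_v$ has color $3$. So some $\alpha\in\{1,2\}$ appears on neither of them. Take $G[U_v\cup\{v\}]$ and move $v$ to $B$. This lowers the potential of each set containing $v$ by $3$, so the result is sparse by Lemma~\ref{gap}(1). It therefore has a good coloring, and by symmetry we may assume that $v$ has color $\alpha$. Together with $\varphi$, this is a good coloring of $G$, a contradiction.

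Now apply the construction with $R=R_v$ and $S=\{v\}$, where $v$ is flagged. Let $U_v\subseteq X'$. By Lemma~\ref{count}(4), $g_v\ge3$. If $j(v)=3$, this already gives $g(X')\ge\rho(R)$. If $j(v)=2$, then some edge joins $U_v$ to $W_v$. Part (1) or part (3) of Lemma~\ref{count} then contributes a further $2$, so $g(X')\ge5\ge\rho(R)$.

Hence $G'$ is sparse by Lemma~\ref{gap}(2). By (P1) and (P2), the combined coloring is the required map $\psi$.
\end{proof}

\section{Recoloring procedure}

We now complete the proof of Theorem~\ref{marked}. The next lemma moves the uncolored part of the graph from a vertex $v$ to one of its neighbors.

\begin{Lemma}\label{move}
Let $v\in A$, and let $\varphi$ be a good coloring of $G[W_v]$. There are a neighbor $y\in W_v\cap A$ of $v$ and an extension $\psi$ of $\varphi$ to $V$ such that:
\begin{enumerate}[(1)]
\item $\psi$ is a good coloring of $G-vy$ in which $v$ is free;
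\item $\psi(v)=\psi(y)$, and $y$ is saturated under $\varphi$;
\item no edge between $U_v$ and $R_v$ is monochromatic under $\psi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Some neighbor of $v$ in $W_v$ has color $3$. Otherwise we could give $v$ the color $3$, contradicting the choice of $G$ if $v$ is small and Lemma~\ref{forbid}(1) if $v$ is large.

We choose $\psi$ so that $\alpha=\psi(v)$ belongs to $\{1,2\}$ and appears on at most one neighbor of $v$ in $W_v$, and so that this neighbor, if it exists, lies in $A$.

Suppose first that $v$ is small, so that only $v$ remains to be colored. If $d_B(v)=0$, then at most three neighbors of $v$ have a color in $\{1,2\}$. Let $\alpha$ be one of these two colors that appears at most once on them. If $d_B(v)=1$, let $\alpha\in\{1,2\}$ differ from the color of the neighbor in $B$. There are at most two other neighbors, and one of them has color $3$. So $\alpha$ is as required.

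Suppose next that $v$ is large. Take $\psi$ from Lemma~\ref{side}. All neighbors of $v$ in $W_v$ lie in $A$. If two of them had color $\alpha$, then $j(v)=3$ and the third would have color $3$. Giving $v$ the color $3-\alpha$ would then produce a good coloring of $G[R_v]$ in which $v$ is free. Since $v$ has a neighbor in $U_v$, this contradicts Lemma~\ref{forbid}(2).

In both cases (3) holds, and $\psi$ is good on $G[U_v]$ and on $G[W_v]$. As $\psi$ is not a good coloring of $G$, the vertex $v$ has a neighbor $y\in W_v$ of color $\alpha$, and $y$ is saturated under $\varphi$. This gives (1) and (2).
\end{proof}

We shall count monochromatic edges only at a suitable set $L\subseteq A$. Start with $L=A$. As long as some $u\in L$ has $U_u\cap L\ne\emptyset$, replace $L$ by $L\setminus U_u$. Each step keeps $u$ and removes at least one vertex. So the process ends with a nonempty set $L$ that has two properties.
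\begin{enumerate}[(L1)]
\item For every $v\in L$, we have $U_v\cap L=\emptyset$.
\item Every $y\in A\setminus L$ lies in $U_u$ for some large vertex $u$ with $U_u\cap L=\emptyset$.
\end{enumerate}

For a coloring $\varphi$ of an induced subgraph of $G$, let $\mu(\varphi)$ be the number of its monochromatic edges with at least one end in $L$. Choose $v\in L$ and a good coloring $\varphi$ of $G[W_v]$ so that $\mu(\varphi)$ is minimum over all such pairs. Let $y$ and $\psi$ be given by Lemma~\ref{move}, and let $yy'$ be the monochromatic edge of $\varphi$ at $y$.

\medskip
\noindent{\bf Case 1.} $y\in L$.
\medskip

By (L1) and Lemma~\ref{move}(3), every monochromatic edge of $\psi$ with an end in $L$ lies in $G[R_v]$. These edges are $vy$ and the edges counted by $\mu(\varphi)$, which include $yy'$. Since $y\notin W_y$, the restriction $\varphi^*$ of $\psi$ to $W_y$ is a good coloring, and $G[W_y]$ contains neither $vy$ nor $yy'$. Thus $\mu(\varphi^*)<\mu(\varphi)$, contrary to the choice of $v$ and $\varphi$.

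\medskip
\noindent{\bf Case 2.} $y\notin L$.
\medskip

By (L2), there is a large vertex $u$ with $y\in U_u$ and $v\notin U_u$. We have $u\ne v$ because $y\in W_v$. Hence $v\in W_u$. Since $y\notin R_u$, the restriction of $\psi$ to $R_u$ is a good coloring. In it, $v$ is free and has the neighbor $y$ in $U_u$. Lemma~\ref{forbid}(2) therefore gives $j(u)=2$.

Recolor $u$ with a color that appears on neither of its two neighbors in $W_u$. As $u\in A$, this is again a good coloring of $G[R_u]$, and $v$ is still free. By Lemma~\ref{forbid}(1), the new color of $u$ is not $3$. So $u$ and $v$ are two free vertices with neighbors in $U_u$, contrary to Lemma~\ref{forbid}(2).

\medskip
Both cases are impossible, and Theorem~\ref{marked} is proved. \qed

\section{Constructions}

In this section we prove Theorem~\ref{sharp}. The first two parts are short.

\begin{proof}[Proof of Theorem~\ref{sharp}(1) and (2)]
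(1) Take a central $K_4$ and attach $k+1$ further copies of $K_4$ at each of its vertices. The graph is planar. Every block is a $K_4$, so a subgraph on $n\ge1$ vertices has at most $2n-2$ edges. In a $(k,0,0)$-coloring, each $K_4$ has at least two vertices of color $1$. A central vertex of color $1$ then has more than $k$ neighbors of color $1$, a contradiction.

(2) Take a central $K_4$ and attach a copy of $K_5$ at each of three of its vertices. This graph has $16$ vertices and $36$ edges. Consider a set $X$ with $t$ central vertices. If $X$ contains $p$ noncentral vertices of some $K_5$, then it spans at most $9p/4$ edges there, unless it contains the whole $K_5$, in which case it spans $9p/4+1$. Since $\binom t2+\min\{t,3\}\le9t/4$ for $0\le t\le4$, we obtain $e(X)\le9|X|/4$. So $\mad=9/2$.

In a $(1,1,0)$-coloring of $K_5$, every vertex of color $1$ or $2$ is saturated. The central $K_4$ has a monochromatic edge, and one end of this edge lies in a $K_5$. That end has two neighbors of its own color, a contradiction.
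\end{proof}

For part (3), we build a plane graph $H$ without $4$- and $5$-cycles and then complete its triangles and its remaining edges to copies of $K_4$. The passage from $H_1$ to $H_2$ and $H_3$ below follows Cohen-Addad et al.~\cite{CHKLS}. Our first gadget differs from theirs, and it controls which vertices are saturated rather than which vertices share a color.

The graph $H_1$ has outer cycle $v_1v_2\cdots v_9$. Inside it, add the chord $v_2v_9$ and three vertices $w_1,w_2,w_3$ that form the triangles
\[
v_2v_3w_1,\qquad v_4v_5w_2,\qquad v_7v_8w_3.
\]
Then add a triangle $t_1t_2t_3$ and the edges $t_iw_i$ for $i=1,2,3$. The \emph{terminals} of $H_1$ are $v_1,v_3,v_6$.

The graph $H_2$ has terminals $a_1,a_2,a_3$ and a triangle $d_1d_2d_3$. For each $i$ modulo $3$, it contains a copy of $H_1$ whose terminals $v_1,v_3,v_6$ are identified with $a_i,d_i,a_{i+1}$, respectively. Draw the three copies around the triangle, with $a_1,a_2,a_3$ on the outer face.

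For $H_3$, start with the triangles $bcc'$, $def$, $d'e'f'$, a further vertex $a$, and the edges $ab$, $ce$, $c'e'$. Add four copies of $H_2$, with the terminal sets
\[
\{a,c,d\},\quad\{a,c,f\},\quad\{a,c',d'\},\quad\{a,c',f'\}.
\]
The first two copies can be drawn on the two sides of the edge $ce$ and the triangle $def$, leaving a face between them that contains $a$ and $c$. Take this face as the outer face of that piece, and do the same for the primed piece. Joining the two pieces at $a$ and adding $ab$ and $bcc'$ gives a plane drawing of $H_3$.

Finally, $H$ consists of three disjoint copies of $H_3$ and a \emph{central triangle} on their three copies of $a$. All the triangles named above can be drawn as faces.

\begin{Lemma}\label{frame}
Apart from the triangles named in the construction, every cycle of $H$ has length at least $6$.
\end{Lemma}

\begin{proof}
In $H_1-\{t_1,t_2,t_3\}$, every cycle is one of the four named triangles or has length at least $8$, and the vertices $w_i$ are pairwise at distance at least $3$. So a cycle of $H_1$ that uses two of the edges $t_iw_i$ has length at least $6$. This proves the claim for $H_1$. The distances in $H_1$ from $v_1$ to $v_3$, from $v_3$ to $v_6$, and from $v_1$ to $v_6$ are $2$, $3$ and $4$, respectively.

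Consider a cycle of $H_2$ that is not $d_1d_2d_3$ and does not lie in a single copy of $H_1$. It passes from one copy to another at some $a_i$. Its two maximal subpaths in these copies that end at $a_i$ have lengths at least $2$ and at least $3$. If one of them ends at another terminal of $H_2$, that subpath has length at least $4$. Otherwise they end at $d_i$ and $d_{i-1}$, and the cycle has a further edge. In both cases the cycle has length at least $6$. The same distances show that the terminals of $H_2$ are pairwise at distance at least $4$.

In $H_3$, the only cycles that use no edge of a copy of $H_2$ are $bcc'$, $def$ and $d'e'f'$. Suppose that a cycle uses an edge of a copy but is not contained in it. Then it has at least four edges in the copy. It also has at least two edges outside, since no two terminals of the copy are adjacent. Finally, the only cycle of $H$ that lies in no copy of $H_3$ is the central triangle.
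\end{proof}

A \emph{cell} is a triangle of $H$ or an edge of $H$ that lies in no triangle. By Lemma~\ref{frame}, two cells share at most one vertex. Form $H^+$ by completing each cell $Q$ to a copy $Q^+$ of $K_4$, using one new vertex for each triangle and two new vertices for each edge cell.

\begin{Lemma}\label{plus}
The graph $H^+$ is planar and has no $5$-cycle.
\end{Lemma}

\begin{proof}
The new vertex of a triangle goes into the face that it bounds, and the new vertices of an edge cell go alongside that edge. So $H^+$ is planar.

A $5$-cycle lies in no single $Q^+$. Split it into maximal subpaths that each lie in some $Q^+$. Their ends belong to $H$, and there are at least three of them because two cells share at most one vertex. Replace each subpath by the edge joining its ends. This gives a cycle of $H$ of length $3$, $4$ or $5$ in which consecutive edges lie in different cells, contrary to Lemma~\ref{frame}.
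\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(3)]
By Lemma~\ref{plus}, it suffices to show that $H^+$ has no $(1,1,0)$-coloring. Suppose that it has one. A vertex of a cell $Q$ is \emph{matched in $Q$} if it has a neighbor of its own color in $Q^+$. Each vertex is matched in at most one cell. We use three facts.
\begin{enumerate}[(M1)]
\item Every triangle of $H$ has a vertex that is matched in it.
\item If a vertex of a cell $Q$ is matched in another cell, then each other vertex of $Q$ has color $3$ or is matched in $Q$.
\item The two ends of an edge cell are not both matched in other cells.
\end{enumerate}
For (M1), the copy of $K_4$ has a monochromatic edge and only one new vertex. For (M2), suppose that the given vertex has color $1$. The other three vertices of $Q^+$ avoid the color $1$, so their colors are $2,2,3$. Fact (M3) follows from (M2).

We claim that in each copy of $H_1$, some terminal is not matched in a cell outside that copy. Suppose that all three are. Apply (M2) to the triangles $v_1v_2v_9$ and $v_2v_3w_1$. Since $v_2$ cannot be matched in both, it has color $3$. Its neighbors $v_9$ and $w_1$ do not have color $3$, so they are matched in these two triangles, respectively.

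By (M3) for the edges $v_3v_4$ and $v_5v_6$, neither $v_4$ nor $v_5$ is matched in $v_4v_5w_2$. Hence $w_2$ is, by (M1). In the same way, the edges $v_6v_7$ and $v_8v_9$ show that $w_3$ is matched in $v_7v_8w_3$. Now (M3) for the edges $t_iw_i$ shows that no vertex is matched in $t_1t_2t_3$. This contradicts (M1) and proves the claim.

In each copy of $H_2$, some $d_i$ is matched in $d_1d_2d_3$. By the claim, the three terminals of that copy of $H_2$ are not all matched in cells outside it.

Choose a copy of $H_3$ whose vertex $a$ is matched in the central triangle. By (M3), $b$ is not matched in $bcc'$, so by (M1) and symmetry we may assume that $c$ is. By (M3) again, $e$ is not matched in $def$, so we may assume that $d$ is. Then all the terminals $a,c,d$ of a copy of $H_2$ are matched in cells outside that copy, a contradiction.
\end{proof}

\end{document}
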